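\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[High moments of zeta sums]{High moments of zeta sums:\\ uniform and unconditional estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_k(x,T)$ be the mean of $|\sum_{n\le x}n^{-it}|^{2k}$ over $[T,2T]$, and let $L=\min(x,T/x)$. We give a lower bound for $M_k(x,T)$ which is uniform in $2\le x\le T$ and in real $k\ge2$, together with a matching unconditional upper bound when $k\ge3$ and $L^{k+2}\le T$. If also $k\log k\le\log L$, the result is
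\[
 M_k(x,T)=e^{-k^2\log k-k^2\log\log k+O(k^2)}x^k(\log L)^{(k-1)^2},
\]
as in Harper's theorem for the Steinhaus model. For every fixed real $k>2$ we determine the order of $M_k(x,T)$ without the Riemann hypothesis for $L\le T^{1/\lceil k\rceil}$ and slightly beyond. For integers $k\ge3$ we obtain an asymptotic formula in this whole range, for long as well as short sums.
\end{abstract}
\maketitle

\section{Introduction}

For a Steinhaus random completely multiplicative function $f$, Harper \cite{HarperII} showed that
\begin{equation}\label{eq:harper}
 \E\Big|\sum_{n\le x}f(n)\Big|^{2k}
 =e^{-k^2\log k-k^2\log\log(2k)+O(k^2)}x^k(\log x)^{(k-1)^2}
\end{equation}
for real $k$ between $1$ and a small multiple of $\log x/\log\log x$. When $k=m$ is a fixed integer, this moment is asymptotic to $C_mx^m(\log x)^{(m-1)^2}$. The constant $C_m>0$ was found by Harper, Nikeghbali and Radziwi\l\l\ \cite[Theorem~3]{HNR} and by Heap and Lindqvist \cite{HL}.

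The deterministic counterparts studied here are
\[
 S_x(t)=\sum_{n\le x}n^{-it},\qquad
 M_k(x,T)=\frac1T\int_T^{2T}|S_x(t)|^{2k}\,dt,
\]
where $2\le x\le T$. We write $L=\min(x,T/x)$. Following work of Szab\'o \cite{Sz24,Sz25} on character sums, Dong, Wang and Zhang \cite{DWZ} proved that
\begin{equation}\label{eq:dwz}
 M_k(x,T)\gg_k x^k(\log 2L)^{(k-1)^2}
\end{equation}
for fixed real $k\ge2$, with an unspecified dependence on $k$. Assuming the Riemann hypothesis (RH), they proved the reverse inequality for fixed $k>2$, sharpening a bound of Gao \cite{Gao}. Their unconditional upper bounds cover $k=2$, and integers $k\ge3$ with $x\le T^{1/k}$ or $x\ge T^{1-1/k+\varepsilon}$. Their asymptotic formula for integral $k$ requires $x^k=o(T)$.

With Zhao, the same authors have since introduced multiplicative weights \cite{DWZZ1}; there too the upper bounds for non-integral $k>2$ are conditional. The range $1<k\le2$ is the subject of \cite{DWZZ2}, and for $k\le1$ we refer to Harper \cite{Harper23,Harper26}.

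Our first theorem makes \eqref{eq:dwz} uniform in $k$, and shows that the resulting dependence on $k$ is the true one. Put
\[
 \cH(N)=\cH_k(N)=1+\frac{\log N}{k\log k}.
\]

\begin{thm}\label{thm:main}
There are absolute constants $C$ and $T_0$ such that the following hold for $T\ge T_0$ and $2\le x\le T$.
\begin{enumerate}
\item[(i)] For every real $k\ge2$,
\[
 M_k(x,T)\ge e^{-Ck^2}x^k\,\cH\bigl(\min(L,T^{1/k})\bigr)^{(k-1)^2}.
\]
\item[(ii)] For every real $k\ge3$ with $L^{k+2}\le T$,
\[
 M_k(x,T)\le e^{Ck^2}x^k\,\cH(L)^{(k-1)^2}.
\]
\end{enumerate}
\end{thm}

For fixed $k$, part (i) reduces to \eqref{eq:dwz}. If $k\ge3$, $k\log k\le\log L$ and $L^{k+2}\le T$, the two parts give the analogue of \eqref{eq:harper} stated in the abstract. For fixed $k$ the upper bound holds in a longer range.

\begin{thm}\label{thm:order}
Fix a real number $k>2$ and $0\le c<2/5$. Unconditionally, for large $T$,
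\[
 M_k(x,T)\asymp_{k,c}x^k(\log2L)^{(k-1)^2}
\]
for all $2\le x\le T$ with $L^{\lceil k\rceil}\le T(\log T)^c$.
\end{thm}

For example, the fifth moment has order $x^{5/2}(\log2L)^{9/4}$ both for $x\le T^{1/3}$ and for $x\ge T^{2/3}$. For integral $k$ we can also identify the constant.

\begin{thm}\label{thm:asymp}
Fix an integer $m\ge3$ and $0\le c<2/5$. As $L\to\infty$ subject to $L^m\le T(\log T)^c$,
\[
 M_m(x,T)\sim C_m\,x^m(\log L)^{(m-1)^2}.
\]
\end{thm}

Thus the Steinhaus constant also governs long sums. For instance,
\[
 M_3(T/\log T,T)\sim C_3(T/\log T)^3(\log\log T)^4 .
\]
For short sums the proofs allow an arbitrary twist.

\begin{corollary}\label{cor:twist}
For $x\le\sqrt T$, all three theorems hold with $\sum_{n\le x}\psi(n)n^{-it}$ in place of $S_x(t)$, uniformly over completely multiplicative $\psi$ with $|\psi|=1$.
\end{corollary}

In this generality the exponent $1/\lceil k\rceil$ is best possible when $k$ is an integer. Indeed, for $\psi(n)=n^{iT}$ the interval $[T,T+1]$ alone contributes $\gg x^{2k}/T$.

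We have not been able to remove RH for the remaining lengths. Doing so for a single $k>2$ would give $\int_T^{2T}|\zeta(\frac12+it)|^{2k}dt\ll T^{1+\varepsilon}$, and doing so for all $k$ would give the Lindel\"of hypothesis. Pintz \cite{Pintz} refers to an announced proof of RH, which we have not seen and do not use. Granting RH, Theorem~\ref{thm:order} follows from \cite{DWZ}. Theorems~\ref{thm:main} and~\ref{thm:asymp} and Corollary~\ref{cor:twist} go beyond the conditional results quoted above.

Section~\ref{sec:lower} proves the lower bound. We use truncated exponentials of prime sums as in \cite{Harper13,HRS}, a twisted first moment as in \cite{HS}, and a sum over shifts as in \cite{Sz25}. Fej\'er weights on the shifts make every diagonal term non-negative, which allows us to follow the dependence on $k$.

Section~\ref{sec:upper} proves the upper bounds. The method of \cite{HRS} would require the $2\lceil k\rceil$-th moment of $S_x$ twisted by a short polynomial, and at $x=T^{1/\lceil k\rceil}$ there is no room for a twist. We make room by extracting one prime factor with Ramar\'e's identity, in the manner of Matom\"aki and Radziwi\l\l\ \cite{MR}. The gap between $k$ and a larger integer lets H\"older's inequality separate this prime from the rest. For integral $k$ we control the off-diagonal terms with Hooley's $\Delta$-function. Section~\ref{sec:asymp} proves Theorem~\ref{thm:asymp} and the corollary.

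\section{Proof of the lower bound}\label{sec:lower}

Until the proof of Theorem~\ref{thm:main} is complete, $k\ge2$ and all implied constants are absolute. We write $\langle F\rangle$ for the mean of $F$ over $[T,2T]$, and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. The mean-value theorem \cite{MV} gives
\begin{equation}\label{eq:mv}
 \Big\langle\Big|\sum_na_nn^{-it}\Big|^2\Big\rangle
 =\sum_n|a_n|^2\bigl(1+O(n/T)\bigr),
\end{equation}
and this holds on any interval of length $T$. From \cite[(2.1)]{DWZ} we take the bound
\begin{equation}\label{eq:base}
 \|S_x\|_2\gg\sqrt x\qquad(2\le x\le T).
\end{equation}
Apply the approximate functional equation \cite[Theorem~4.1]{Ivic} at $s=it$ with the pairs of lengths $(x,t/2\pi x)$ and $(t/2\pi T,T)$, and subtract. For $1\le x\le T\le t\le2T$ this gives
\begin{equation}\label{eq:fe}
 S_x(t)=\chi(it)\sum_{t/(2\pi x)<n\le T}n^{-1+it}+O(\sqrt x),
 \qquad|\chi(it)|\sim\sqrt{t/2\pi}.
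\end{equation}

\subsection{Prime blocks and polynomial majorants}

Let $\delta\ge0$ and $\sigma=\frac12+\delta$. For $z\ge1$ put
\[
 h(z)=1+\frac{\log z}{\log k},\qquad
 \lambda(z)=\sum_{k^4<p\le z}p^{-2\sigma}.
\]
If $\delta\log z\le1$ and $|v|\le2$, then
\begin{equation}\label{eq:primes}
\begin{gathered}
 \lambda(z)=\log h(z)+O(1),\\
 \sum_{k^4<p\le z}\frac{1-\cos(v\log p)}{p^{2\sigma}}\ge\log\bigl(1+h(z)|v|\bigr)-O(1).
\end{gathered}
\end{equation}
To see this, we may assume $z>k^4$, and we may remove $p^{-2\delta}$ at a cost $O(1)$. The first estimate is then Mertens' theorem. By the prime number theorem the cosine sum is $\int_{4\log k}^{\log z}\cos(vu)\,du/u+O(1)$, which is at most $\log\min(h(z),2/|v|)+O(1)$. We shall also use the standard bound
\begin{equation}\label{eq:primetail}
 \sum_{p>w}p^{-2\sigma}\le\log\Big(1+\frac1{\delta\log w}\Big)+O(1)
 \qquad(w\ge2,\ \delta>0).
\end{equation}

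Say that $\Phi(t)\ge0$ has a \emph{majorant of length $X$ and mass $\mu$} on a set of primes if $\Phi\le\sum_\nu|F_\nu|^2$ on $\R$, where the finitely many polynomials $F_\nu(t)=\sum_{n\le X}a_\nu(n)n^{-it}$ involve only integers composed of those primes, and $\sum_{\nu,n}|a_\nu(n)|^2\le\mu$. In that case \eqref{eq:mv} gives
\begin{equation}\label{eq:maj}
 \langle\Phi\rangle\ll(1+X/T)\mu .
\end{equation}
When majorants on disjoint sets of primes are multiplied, their lengths and masses multiply.

Given $y\ge1$, put $y_j=y^{e^{-j}}$ for $j\ge0$. Let $\cP_j$ be the set of primes $p>k^4$ in $(y_{j+1},y_j]$, so that $\sum_{p\in\cP_j}1/p\ll1$. With $A$ a large absolute constant, set
\[
 D_j(t)=\sum_{p\in\cP_j}\Big(p^{-\sigma-it}+\frac12p^{-2\sigma-2it}\Big),
 \qquad V_j=Ak(j+1).
\]
Let $E_q(z)=\sum_{0\le n\le q}z^n/n!$, and define
\[
 R_{\alpha,J}(t)=\prod_{j\ge J}E_{10\alpha V_j}\bigl(\alpha D_j(t)\bigr).
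\]

\begin{lemma}\label{lem:maj}
There are absolute constants $K,K'\ge1$ with the following property. Suppose $\delta\log y\le1$. Take at most four triples $(\alpha_\nu,\beta_\nu,v_\nu)$ with $\alpha_\nu\ge1$, $\beta_\nu>0$ and $|v_\nu-v_{\nu'}|\le2$, such that the numbers $\gamma_\nu=\alpha_\nu\beta_\nu/2$ sum to $k$. Then $\prod_\nu|R_{\alpha_\nu,J}(t+v_\nu)|^{\beta_\nu}$ has a majorant on the primes in $(k^4,y_J]$ of length $y^{Kk^2}$ and mass
\[
 \ll e^{k^2\lambda(y_J)}\prod_{\nu<\nu'}
 \min\Big(1,\frac{K'}{1+h(y_J)|v_\nu-v_{\nu'}|}\Big)^{2\gamma_\nu\gamma_{\nu'}}.
\]
Moreover, for $1\le\alpha\le k$ the polynomial $R_{\alpha,0}$ has length at most $y^{Kk^2}$. Its coefficients are non-negative, and their squares sum to $O(e^{k^2\lambda(y)})$.
\end{lemma}

\begin{proof}
For $|z|\le q/10$, the inequality $n!\ge(n/e)^n$ gives $|e^{-z}E_q(z)-1|\le2e^{-q}$. For $\rho\ge1$ and $|z|\le\rho q/10$ we have $|E_q(z)|\le\rho^qe^{q/10}\le(2\rho)^q$.

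Fix $j$, and write $V=V_j$, $q=\lceil10kV\rceil$, $z_\nu=D_j(t+v_\nu)$ and $z=\sum_\nu\gamma_\nu z_\nu$. Use the first estimate if all $|z_\nu|\le V$, and otherwise the second with $\rho=\max|z_\nu|/V$. Since $\sum\beta_\nu\le2k$, we obtain
\[
 \prod_\nu|E_{10\alpha_\nu V}(\alpha_\nu z_\nu)|^{\beta_\nu}
 \le(1+e^{-V})|E_q(z)|^2+\sum_\nu|2z_\nu/V|^{2q}.
\]
This is a majorant on $\cP_j$ of length $y_j^{2q}$. The product of these lengths over $j$ is $y^{O(Ak^2)}$.

The mass is the expectation of the right side after $p^{-it}$ is replaced by $f(p)$. We have
\begin{equation}\label{eq:khin}
 \E\Big|\sum_pb_pf(p)\Big|^{2n}\le n!\Big(\sum_p|b_p|^2\Big)^n,
\end{equation}
and the prime squares contribute $O(1)$ to $z_\nu$. Hence $(\E|z_\nu|^{2n})^{1/2n}\le C'\sqrt n$ with $C'$ absolute. Now $q/V^2\le11/A$ and $q\ge10Ak^2$. For large $A$ it follows that $\E|2z_\nu/V|^{2q}\le e^{-q}$ and
\[
 \bigl(\E|e^z-E_q(z)|^2\bigr)^{1/2}\le\sum_{n>q}\frac{(C'k\sqrt n)^n}{n!}\le e^{-q}.
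\]
As $\E|e^z|^2\ge1$, the mass of the block is $(1+O(e^{-V}))\E|e^z|^2$. Expanding at each prime gives
\[
 \E|e^z|^2=\exp\sum_{p\in\cP_j}\Big(p^{-2\sigma}\Big|\sum_\nu\gamma_\nu p^{-iv_\nu}\Big|^2+O(k^4p^{-2})\Big).
\]
Both kinds of error have a bounded sum over all blocks. The asserted mass follows from \eqref{eq:primes} and the identity
\[
 \Big|\sum_\nu\gamma_\nu p^{-iv_\nu}\Big|^2
 =k^2-2\sum_{\nu<\nu'}\gamma_\nu\gamma_{\nu'}\bigl(1-\cos((v_\nu-v_{\nu'})\log p)\bigr).
\]
Finally, $R_{\alpha,0}$ has length at most $\prod_jy_j^{20kV_j}$. Its coefficients lie between $0$ and those of $\exp(k\sum_jD_j)$, whose mean square we have just computed.
\end{proof}

\subsection{H\"older reduction}

Take $\delta=0$, $X=\min(L,T^{1/k})$ and $y=X^{1/(C_0k)}$, where $C_0\ge10K$ is a large absolute constant. If $y\le k^4$, then $\cH(X)\ll1$ and Theorem~\ref{thm:main}(i) follows from \eqref{eq:base}. So assume $y>k^4$. Put $\lambda=\lambda(y)$ and $H=\lfloor h(y)\rfloor$. Then
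\begin{equation}\label{eq:par}
 e^\lambda\asymp H\asymp\cH(X),\qquad
 \log L\le C_0k^2\log y\ll k^3H,\qquad y^{Kk^2}\le T^{1/10}.
\end{equation}

Let $\widetilde S=S_x$ if $x\le\sqrt T$, and otherwise let
\[
 \widetilde S(t)=L\sum_{t/(2\pi x)<n\le T}n^{-1-it}.
\]
By \eqref{eq:base} and \eqref{eq:fe},
\begin{equation}\label{eq:tilde}
 \|\widetilde S\|_{2k}\ll\sqrt{L/x}\,\|S_x\|_{2k}.
\end{equation}
In both cases $\widetilde S(t)=\sum_{n\le T}c_n\mathbf 1_{I_n}(t)n^{-it}$, where $0\le c_n\le L/n$ and $I_n\subseteq[T,2T]$ is an interval. For $L/2<n\le L$ we have $c_n\ge1$ and $I_n=[T,2T]$.

Define $B(t)=\sum_{y<p\le L}p^{-1/2-it}$ and
\[
 g=B\,R_{k,0}\,\overline{R_{k-1,0}},\qquad
 G(t)=\sum_{|\ell|<H}\Big(1-\frac{|\ell|}H\Big)L^{i\ell/H}g\Big(t+\frac\ell H\Big).
\]
With $\theta=1/(2k-1)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|\widetilde S\|_{2k}^{2k}\ge
 |\langle\widetilde S\,\overline G\rangle|^{2k}\big/\langle|G|^{1+\theta}\rangle^{2k-1}.
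\end{equation}

\subsection{The numerator}

We show that
\begin{equation}\label{eq:num}
 |\langle\widetilde S\,\overline G\rangle|\gg\frac{H\sqrt L}{\log L}\,e^{k^2\lambda}.
\end{equation}
Write $g=\sum_\rho g_\rho\rho^{-it}$ and $G=\sum_\rho G_\rho\rho^{-it}$. Here $\rho$ runs over positive rationals with denominator at most $T^{1/10}$, and $g_\rho\ge0$. The Fej\'er kernel is non-negative, so $0\le G_\rho\le Hg_\rho$. For $L/2<\rho\le L$ we have $G_\rho\ge Hg_\rho\cos(\log2)$. The terms $\rho=n$ therefore contribute $\gg H\sum_{L/2<n\le L}g_n$ to $\langle\widetilde S\,\overline G\rangle$.

Consider pairs $(a,b)$ with $ab$ squarefree and composed of primes in $(k^4,y]$. Call a pair good if $a\le\sqrt L$ and $ab$ has at most $10(k-1)V_j$ prime factors in each $\cP_j$. For a good pair, select the term $ab$ from $R_{k,0}$, the term $b$ from $R_{k-1,0}$, and any prime in $(L/2a,L/a]$ from $B$. This gives
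\[
 \sum_{L/2<n\le L}g_n\gg\frac{\sqrt L}{\log L}
 \sum_{(a,b)\text{ good}}\frac{k^{\omega(a)}(k^2-k)^{\omega(b)}}{ab}.
\]
The sum over all pairs is $\prod_{k^4<p\le y}(1+k^2/p)\gg e^{k^2\lambda}$. Normalise it to a probability measure, under which the primes are independent. The mean of $\log a$ is $O(k\log y)=O(\log L/C_0)$, so $a>\sqrt L$ has probability at most $1/4$. If $\omega_j$ counts the prime factors of $ab$ in $\cP_j$, the mean of $2^{\omega_j}$ is $e^{O(k^2)}$. The condition on $\cP_j$ thus fails with probability at most $2^{-5Ak^2(j+1)}e^{O(k^2)}$, and these probabilities sum to at most $1/4$. Hence the diagonal is at least a constant times the right side of \eqref{eq:num}.

For $n\ne\rho$, the integral of $(\rho/n)^{it}$ over $I_n$ is $O(1/|\log(n/\rho)|)$. Also
\[
 \sum_{\substack{n\le T\\n\ne\rho}}\frac{L}{n|\log(n/\rho)|}
 \le L\sum_{\substack{n\le T\\n\ne\rho}}\Big(\frac1n+\frac1{|n-\rho|}\Big)\ll LT^{1/10}.
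\]
By Cauchy--Schwarz and the last part of Lemma~\ref{lem:maj}, $\sum_\rho G_\rho\ll H\sqrt L\,T^{1/10}e^{k^2\lambda}$. Since $L\le\sqrt T$, the off-diagonal terms total $O(T^{-3/10}H\sqrt L\,e^{k^2\lambda})$. This proves \eqref{eq:num}.

\subsection{The denominator}

By subadditivity,
\[
 |G(t)|^{1+\theta}\le\sum_{|\ell|,|\ell'|<H}|g(t+v)|\,|g(t+v')|^\theta,
 \qquad v=\ell/H,\quad v'=\ell'/H.
\]
We have $|B(t+v)||B(t+v')|^\theta\le1+|B(t+v)|^2+|B(t+v')|^2$. By \eqref{eq:par}, this is a majorant of length $L$ and mass $O(k)$ on the primes above $y$.

For the other factors, apply Lemma~\ref{lem:maj} to the triples $(k,1,v)$, $(k-1,1,v)$, $(k,\theta,v')$ and $(k-1,\theta,v')$. The exponents linking $v$ with $v'$ add up to $k-\frac12\ge\frac32$, so the mass is $O(e^{k^2\lambda}(1+|\ell-\ell'|)^{-3/2})$. The combined length is at most $T$, and \eqref{eq:maj} gives
\begin{equation}\label{eq:den}
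 \langle|G|^{1+\theta}\rangle\ll kHe^{k^2\lambda}.
\end{equation}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Insert \eqref{eq:num} and \eqref{eq:den} in \eqref{eq:holder}. By \eqref{eq:par},
\[
 \|\widetilde S\|_{2k}^{2k}\ge k^{-O(k)}L^ke^{k^2\lambda}H^{1-2k}
 \ge e^{-O(k^2)}L^k\cH(X)^{(k-1)^2}.
\]
The result follows from \eqref{eq:tilde}.
\end{proof}

\section{The upper bounds}\label{sec:upper}

From now on $k>2$. Put
\[
 \kappa=\frac{(k-1)^2}{2k}>\frac14,\qquad\beta=\frac{2k-1}3>1,\qquad
 \|F\|_p^*=\sup_{t_0\in\R}\Big(\frac1T\int_{t_0}^{t_0+T}|F|^p\,dt\Big)^{1/p}.
\]
Fix a smooth function $0\le W\le1$, supported in $(1/2,3)$ and equal to $1$ on $[1,2]$. Let $P_N(t)=\sum_nW(n/N)n^{-it}$.

\subsection{Two auxiliary estimates}

Let $d_m$ be the $m$-fold divisor function. For $m\le k+2$, $\sigma>\frac12$ and any set $\cQ$ of primes,
\begin{equation}\label{eq:div}
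 \sum_{p\mid n\Rightarrow p\in\cQ}\frac{d_m(n)^2}{n^{2\sigma}}
 \le\exp\Big(O(k^2)+m^2\sum_{p\in\cQ,\ p>k^4}p^{-2\sigma}\Big).
\end{equation}
Indeed, for $p\le k^2$ we bound the Euler factor by $(1-p^{-1/2})^{-2m}$. For larger $p$ we bound it by $(1-p^{-2\sigma})^{-m^2}$, using $d_m^2\le d_{m^2}$.

The next lemma replaces the four-shift integration of Szab\'o \cite{Sz24}.

\begin{lemma}\label{lem:int}
The quantity
\[
 I_k=1+\int_{\R^3}\prod_{\nu=1}^3(1+|u_\nu|)^{-1/2}
 \prod_{\nu<\nu'}(1+|u_\nu-u_{\nu'}|)^{-\beta/2}\,d\mathbf u
\]
is finite for $k>2$, and decreases with $k$.
\end{lemma}

\begin{proof}
Put $u_0=0$ and let $s>1$. For any tree on $\{0,1,2,3\}$, the product of $(1+|u_\nu-u_{\nu'}|)^{-s}$ over its edges is integrable. By H\"older's inequality, so is any weighted geometric mean of such products. Give weight $\xi$ to the star centred at $0$, and weight $(1-\xi)/6$ to each of the six spanning paths starting at $0$. Edges containing $0$ then have exponent $s(1+2\xi)/3$, and the others have exponent $2s(1-\xi)/3$. For $\xi$ slightly below $1/4$ and $s$ close enough to $1$, these are at most $1/2$ and $\beta/2$ respectively. Monotonicity is clear.
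\end{proof}

\subsection{Smooth sums}

\begin{proposition}\label{prop:smooth}
Let $m$ be an integer with $k<m\le k+2$, and let $r=\lceil km/(m-k)\rceil$. For $1\le N\le T$ put $Z=\max(1,N^m/T)$ and $\cH=\cH(N)$. Then
\[
 \|P_N\|_{2k}^*\le e^{O(k)}r^3\sqrt N
 \Big(I_k\cH^\kappa+Z^{1/2m}(\log3Z)^{m/2}\min(\cH,r)^\kappa\Big).
\]
\end{proposition}

\begin{proof}
The trivial bound suffices if $N<e^k$. Otherwise we take $\delta=k/\log N\le1$, a Rankin shift of the kind used in \cite{HarperII}. Note that
\begin{equation}\label{eq:exps}
 k/m+k/r\le1,\qquad0<m/2-\kappa<2.
\end{equation}
Put $Y_\ell=N^{e^{-\ell}/(2r)}$, so that $\delta\log Y_0\le1$. Let $\ell_0$ be the least $\ell\ge0$ with $Y_{\ell+1}<\max(Z,k^4)$.

For $\ell<\ell_0$, let $\cN_\ell$ consist of the integers with a prime factor in $(Y_{\ell+1},Y_\ell]$ and none in $(Y_\ell,Y_0]$. Let $\cN_{\ell_0}$ consist of those with no prime factor in $(Y_{\ell_0},Y_0]$. This partition splits $P_N$ into parts $P^{(\ell)}$. Suppose that a Dirichlet series $F$ converges absolutely on $\Re s=\sigma$ and has coefficients $\mathbf 1_{\cN_\ell}(n)$ for $n\le3N$. Mellin inversion gives
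\[
 |P^{(\ell)}(t)|\ll N^\sigma\int_\R|F(\sigma+it+iv)|\frac{dv}{1+v^2},
\]
and therefore
\begin{equation}\label{eq:mellin}
 \|P^{(\ell)}\|_{2k}^*\ll e^k\sqrt N\,\Big\|\int_0^1|F(\sigma+it+iv)|\,dv\Big\|_{2k}^*.
\end{equation}

\emph{Step 1: the last part.} For $\ell=\ell_0$, let $F$ be the sum of $n^{-s}$ over $n\le3N$ in $\cN_{\ell_0}$. By \eqref{eq:primes} and \eqref{eq:primetail}, the sum of $p^{-2\sigma}$ over the permitted primes above $k^4$ is at most
\[
 \lambda(Y_{\ell_0})+\sum_{p>\max(k^4,Y_0)}p^{-2\sigma}
 \le\log\log3Z+\log\min(\cH,r)+O(1).
\]
Applying \eqref{eq:mv} and \eqref{eq:div} to $F^m$ gives
\[
 \|F(\sigma+it)\|_{2m}^*\le e^{O(k)}Z^{1/2m}\bigl(\min(\cH,r)\log3Z\bigr)^{m/2}.
\]
By \eqref{eq:exps} and \eqref{eq:mellin}, this accounts for the second term of the proposition.

\emph{Step 2: factorisation.} Fix $\ell<\ell_0$ and let $\cI=(Y_{\ell+1},Y_\ell]$. Let $\Omega_\cI$ count prime factors in $\cI$ with multiplicity. Ramar\'e's identity takes the form
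\begin{equation}\label{eq:ramare}
 \mathbf 1_{\Omega_\cI(n)\ge1}=\sum_{a\ge1}\ \sum_{n=p^ab,\ p\in\cI}\frac1{a+\Omega_\cI(b)}.
\end{equation}
Form the blocks of Section~\ref{sec:lower} with $y=Y_{\ell+1}^{1/(Kk^2)}$, and regard $D_j$ and $R_{1,J}$ as Dirichlet polynomials in $s=\sigma+it$. Put $Q_a=\sum_{p\in\cI}p^{-as}$. As formal series,
\[
 \sum_{n\in\cN_\ell}n^{-s}=F_0\prod_{j\ge0}e^{D_j}\sum_{a\ge1}Q_a
 \sideset{}{'}\sum_b\frac{b^{-s}}{a+\Omega_\cI(b)}.
\]
Here $b$ has no prime factor in $(k^4,y]\cup(Y_\ell,Y_0]$, and the factor
$F_0=\exp(\sum_{k^4<p\le y}\sum_{n\ge3}p^{-ns}/n)$ is $O(1)$ on $\Re s=\sigma$.

Telescoping gives the finite identity $\prod_je^{D_j}=\sum_{J\ge0}R_{1,J}U_J$, where $U_0=1$ and
\[
 U_J=\bigl(e^{D_{J-1}}-E_{10V_{J-1}}(D_{J-1})\bigr)\prod_{j<J-1}e^{D_j}\qquad(J\ge1).
\]
Let $B_{a,J}$ be the part of $U_J\sum_b'b^{-s}/(a+\Omega_\cI(b))$ supported on integers at most $3N/Y_{\ell+1}$. Since $Q_a$ is supported above $Y_{\ell+1}$, we may use \eqref{eq:mellin} with
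\[
 F=F_0\sum_{a\ge1}\sum_{J\ge0}R_{1,J}\,Q_a\,B_{a,J}.
\]

\emph{Step 3: majorants.} Fix $a$ and $J$, and put $h=h(y_J)$ and $u=\cH e^{-\ell}/h$. Since $h\ge\log y_J/\log k$ and $\cH\log k\le2\log N$,
\begin{equation}\label{eq:u}
 u\ll rk^2e^J.
\end{equation}
The coefficients of $B_{a,J}$ lie in $[0,1]$. Its support avoids the primes in $(k^4,y_J]\cup(Y_\ell,Y_0]$. Over the remaining primes above $k^4$, the sum of $p^{-2\sigma}$ is at most $\log u+O(1)$, by \eqref{eq:primes} and \eqref{eq:primetail}.

If $J\ge1$, each integer in the support of $B_{a,J}^m$ has more than $10AkmJ$ prime factors in $\cP_{J-1}$. Inserting a weight $2$ for each such factor changes the bound \eqref{eq:div} by $e^{O(k^2)}$. Hence, for every $J\ge0$, the function $|B_{a,J}|^{2m}$ has a majorant of length $(3N/Y_{\ell+1})^m$ and mass
\[
 \mu_B=e^{O(k^2)}2^{-10AkmJ}u^{m^2}.
\]
Also $|Q_a|^{2r}$ has a majorant on the primes of $\cI$ of length $\sqrt N$ and mass $(O(2^{-a}\sqrt r))^{2r}$. For $a=1$ this follows from \eqref{eq:khin}, and for $a\ge2$ from the pointwise bound $Q_a\ll2^{-a}$.

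\emph{Step 4: the shifts.} Let $\Psi(t)=|R_{1,J}Q_aB_{a,J}|$ at $s=\sigma+it$. In this step $\langle\cdot\rangle$ is the mean over an arbitrary interval of length $T$. For $v_0,\dots,v_3\in[0,1]$ put
\[
 \Phi(t)=|R_{1,J}(t+v_0)|\prod_{\nu=1}^3|R_{1,J}(t+v_\nu)|^\beta.
\]
By Lemma~\ref{lem:maj}, $\Phi$ has a majorant of length $Y_{\ell+1}$ and mass
\[
 \mu(\mathbf v)=e^{O(k^2)}h^{k^2}\prod_{\nu=1}^3(1+h|v_\nu-v_0|)^{-\beta/2}
 \prod_{1\le\nu<\nu'\le3}(1+h|v_\nu-v_{\nu'}|)^{-\beta^2/2}.
\]
Its primes occur neither in $Q_a$ nor in $B_{a,J}$. We have $Y_{\ell+1}\sqrt N\le T$. Since $Y_{\ell+1}\ge Z$, we also have
\[
 Y_{\ell+1}(3N/Y_{\ell+1})^m\le3^mT.
\]
So \eqref{eq:maj} bounds the means of $\Phi$, $\Phi|Q_a|^{2r}$ and $\Phi|B_{a,J}|^{2m}$ by $e^{O(k)}$ times the product of the masses, with any shift in $Q_a$ or $B_{a,J}$. By \eqref{eq:exps}, H\"older's inequality for the measure $\Phi\,dt$ now yields
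\[
 \Theta(\mathbf v):=\Big\langle\Psi(t+v_0)\prod_{\nu=1}^3\Psi(t+v_\nu)^\beta\Big\rangle
 \le e^{O(k)}\mu(\mathbf v)\,\mu_B^{k/m}(2^{-a}\sqrt r)^{2k}.
\]
Write $2k=1+3\beta$, and apply Minkowski's inequality in $L^\beta(\Psi(t+v_0)\,dt)$. This gives
\begin{align*}
 \Big\langle\Big(\int_0^1\Psi(t+v)\,dv\Big)^{2k}\Big\rangle
 &\le\int_0^1\Big(\int_{[0,1]^3}\Theta(\mathbf v)^{1/\beta}\,dv_1dv_2dv_3\Big)^\beta dv_0\\
 &\le e^{O(k^2)}I_k^\beta\,h^{k^2-3\beta}\mu_B^{k/m}(2^{-a}\sqrt r)^{2k}.
\end{align*}
Here $k^2-3\beta=(k-1)^2$. By \eqref{eq:exps} and \eqref{eq:u},
\[
 h^\kappa u^{m/2}=(\cH e^{-\ell})^\kappa u^{m/2-\kappa}\ll(\cH e^{-\ell})^\kappa(rk^2e^J)^2.
\]
Taking $2k$-th roots, we conclude that
\[
 \Big\|\int_0^1\Psi(t+v)\,dv\Big\|_{2k}^*
 \le e^{O(k)}I_kr^3\cH^\kappa\cdot2^{-a}\,2^{-5AkJ}e^{2J}\,e^{-\kappa\ell}.
\]
The sums over $a$, $J$ and $\ell$ converge uniformly in $k$, and \eqref{eq:mellin} completes the proof.
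\end{proof}

\subsection{Sharp cutoffs}

Let $P_N^\sharp(t)$ be the maximum of $|\sum_{n\in I}n^{-it}|$ over intervals $I\subseteq[N,2N]$. The use of the Carleson--Hunt theorem in the next lemma comes from \cite[Lemma~3.3]{DWZ}.

\begin{lemma}\label{lem:sharp}
For $1\le N\le T$ we have $\|P_N^\sharp\|_{2k}^*\le k^{O(1)}\|P_N\|_{2k}^*$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\rho$ with $|\rho|\ge1$ on $[0,1]$ and with angular frequencies in $(-\frac18,\frac18)$. The terms of $F(t)=\rho((t-t_0)/T)P_N(t)$ have frequencies in disjoint intervals, because the numbers $\log n$ with $n\le3T$ are $1/(3T)$-separated. On $[t_0,t_0+T]$, the function $P_N^\sharp$ is therefore bounded by the supremum of the Fourier projections of $F$ onto intervals. By the Carleson--Hunt theorem \cite[Chapter~6]{Gra}, this maximal operator has norm $k^{O(1)}$ on $L^{2k}(\R)$. The decay of $\rho$ gives $\|F\|_{L^{2k}(\R)}\ll T^{1/2k}\|P_N\|_{2k}^*$.
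\end{proof}

In the sums below, $N\ge1$ runs over powers of $2$. For $x\le\sqrt T$ we have
\begin{equation}\label{eq:short}
 \frac{\|S_x\|_{2k}}{\sqrt x}\le\frac1{\sqrt L}\sum_{N\le L}\|P_N^\sharp\|_{2k}.
\end{equation}
Put $\cT_M(t)=\sum_{M<n\le T}n^{-1-it}$. For $x>\sqrt T$ and $L\le M\le T$, partial summation and \eqref{eq:fe} give
\begin{equation}\label{eq:long}
 \frac{\|S_x\|_{2k}}{\sqrt x}\ll1+\sqrt L\sum_{L/13<N\le M}\frac{\|P_N^\sharp\|_{2k}}N+\sqrt L\,\|\cT_M\|_{2k}.
\end{equation}

\subsection{Uniformity in the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $m$ be the integer in $[k+\frac12,k+\frac32)$, and put $M=T^{1/m}$. We may assume $2^m\le T$, since otherwise $|S_x|\le x$ suffices. Here $r\ll k^2$ and $I_k\le I_3$. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:sharp} give
\[
 \|P_N^\sharp\|_{2k}\le e^{O(k)}\sqrt N\,\cH(N)^\kappa\qquad(N\le M).
\]
Since $\kappa/(k\log k)<1/(2\log3)<0.46$, we have
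\begin{equation}\label{eq:slow}
 \cH(N)^\kappa\le\cH(L)^\kappa(N/L)^{0.46}\qquad(N\ge L).
\end{equation}
The sums over $N$ in \eqref{eq:short} and \eqref{eq:long} therefore contribute at most $e^{O(k)}\cH(L)^\kappa$.

Split $\cT_M$ into $O(\log T)$ pieces $F$, each supported in an interval $(N',2N']$ with $M\le N'<T$. Then $|F|\le1$. Let $j\le m$ be least with $N'^j\ge T$, so that $F^j$ is supported in $(T,T^3]$. Apply \eqref{eq:mv}, followed by Rankin's trick, \eqref{eq:div} and \eqref{eq:primetail} with $\delta=k/\log M$. We get
\[
 \|F\|_{2m}^{2m}\le\|F^j\|_2^2\ll\frac1T\sum_{n\le T^3}\frac{d_m(n)^2}n
 \le\frac{e^{O(k^2)}}T\cH(M)^{m^2}.
\]
By \eqref{eq:exps} and \eqref{eq:slow},
\[
 \sqrt L\,\|\cT_M\|_{2k}\le e^{O(k)}\cH(L)^\kappa(M/L)^{-0.04}(\log T)^3.
\]
Finally $M/L\ge T^{1/(2(k+2)^2)}$, so the last two factors have product $O(k^6)$.
\end{proof}

\subsection{Fixed non-integral moments}

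Implied constants may now depend on $k$, $c$ and $\varepsilon$. Put $m=\lceil k\rceil\ge3$, $\cL=\log T$ and $\eta=\kappa-c/(2m)>0$. The hypothesis $L^m\le T\cL^c$ implies
\begin{equation}\label{eq:room}
 \sqrt L\,T^{-1/2m}\cL^\eta\ll(\log2L)^\kappa.
\end{equation}
Indeed, this is trivial for $L\le T^{1/2m}$, and otherwise $\log L\asymp\cL$.

Suppose that coefficients $|c_n|\le1$ are supported on integers composed of primes in $\cQ$. Applying \eqref{eq:mv} to the $m$-th power shows that, for any $M>0$,
\begin{equation}\label{eq:crude}
 \Big\|\sum_{M<n\le T}\frac{c_n}{n^{1+it}}\Big\|_{2m}
 \ll\bigl(M^{-1/2}+T^{-1/2m}\bigr)\prod_{p\in\cQ,\ p\le T}\Big(1-\frac1p\Big)^{-m/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order} for $k<m$]
The lower bound is contained in Theorem~\ref{thm:main}(i). Take $M=T^{1/m}\cL^{A_1}$ with $A_1=A_1(k)$ large. For $N\le M$, Proposition~\ref{prop:smooth} and Lemma~\ref{lem:sharp} give
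\[
 \|P_N^\sharp\|_{2k}\ll\sqrt N(\log2N)^\kappa+\mathbf 1_{N^m>T}\,NT^{-1/2m}(\log\cL)^{m/2}.
\]
The first term contributes $O((\log2L)^\kappa)$ to \eqref{eq:short} and \eqref{eq:long}. The second is present for $O(\log\cL)$ values of $N$, and is acceptable by \eqref{eq:room}.

By \eqref{eq:mv} and \eqref{eq:crude},
\[
 \|\cT_M\|_2\ll T^{-1/2m}\cL^{-A_1/2},\qquad\|\cT_M\|_{2m}\ll T^{-1/2m}\cL^{m/2}.
\]
Since $k<m$, interpolation gives $\|\cT_M\|_{2k}\ll T^{-1/2m}$ for large $A_1$. This too is acceptable by \eqref{eq:room}.
\end{proof}

\subsection{Integral moments}

Now let $k=m\ge3$. Since $c<2/5$, we have $\eta>m/5\ge3/5$. Hooley's function is
\[
 \Delta_m(n)=\max_{\mathbf u\in\R^{m-1}}
 \#\{(n_1,\dots,n_{m-1}):\ n_1\cdots n_{m-1}\mid n,\ u_j<\log n_j\le u_j+1\}.
\]
Hall and Tenenbaum \cite{HT} proved that $\sum_{n\le X}\Delta_m(n)\ll X(\log X)^\varepsilon$ for $X\ge2$.

For coprime $a$ and $b$ we have $\Delta_m(ab)\le d_m(a)\Delta_m(b)$. Hence Henriot's uniform Nair--Tenenbaum theorem \cite[Corollary~1 and the remark after it]{Hen} applies to the polynomials $n$ and $n+d$. Uniformly for $X\ge2$ and $1\le d\le X^{3/2}$, it gives the first inequality in
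\begin{equation}\label{eq:delta}
\begin{split}
 \sum_{X<n\le2X}\Delta_m(n)\Delta_m(n+d)
 &\ll\prod_{p\mid d}\Big(1+\frac1p\Big)^{O(1)}\frac X{(\log X)^2}
 \Big(\sum_{n\le X}\frac{\Delta_m(n)}n\Big)^2\\
 &\ll X(\log X)^\varepsilon.
\end{split}
\end{equation}

Interpolation is no longer available for $\cT_M$. In its place we use the method of \cite{MR}.

\begin{lemma}\label{lem:tail}
Let $U=\exp(\cL^{3/5})$ and $M=T^{1/m}U$. Then
\[
 \|\cT_M\|_{2m}\ll T^{-1/2m}\cL^{m/5+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Put $P=\exp((\log\cL)^2)$, $\cI=(P,U]$ and $w=\cL^{m^4}$. By \eqref{eq:crude}, the integers with no prime factor in $\cI$ contribute $\ll T^{-1/2m}(\cL\log P/\log U)^{m/2}$, which is acceptable. To the other integers apply \eqref{eq:ramare}. By \eqref{eq:crude}, the terms with $a\ge2$ have norm
\[
 \ll\cL^{m/2}\sum_{p\in\cI}\sum_{a\ge2}\bigl(p^{-a/2}M^{-1/2}+p^{-a}T^{-1/2m}\bigr)\ll T^{-1/2m}.
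\]

For $a=1$, cut $\cI$ into $O(w\cL)$ intervals $(P_j,P_{j+1}]$ with $P_{j+1}\le e^{1/w}P_j$. On each, replace the condition $M<pb\le T$ by $M<P_jb\le T$. The error consists of two sums $\sum c_nn^{-1-it}$ with $|c_n|\le1$, supported in $(M,e^{1/w}M]$ and in $(T,e^{1/w}T]$. The $m$-th power of either is supported in an interval $I\subseteq(T,(2T)^m]$ of logarithmic length $m/w$. By \eqref{eq:mv} and Cauchy--Schwarz, the mean square of that power is
\[
 \ll T^{-1}\sum_{n\in I}d_m(n)^2/n\ll T^{-1}w^{-1/2}\cL^{m^4/2}=T^{-1}.
\]

Up to an acceptable error in $L^{2m}$, we thus have $\cT_M=\sum_jQ^{(j)}B^{(j)}$, where $Q^{(j)}=\sum_{P_j<p\le P_{j+1}}p^{-1-it}$. Since $M/P_j\ge T^{1/m}$, \eqref{eq:crude} gives $\|B^{(j)}\|_{2m}\ll T^{-1/2m}\cL^{m/2}$. On the set where all $|Q^{(j)}|\le w^{-2}$, the sum over $j$ therefore has norm $O(T^{-1/2m})$.

With $q=\lceil\cL/\log P_j\rceil\ll\cL/(\log\cL)^2$, the estimates \eqref{eq:mv} and \eqref{eq:khin} give
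\[
 \int_T^{2T}|Q^{(j)}|^{2q}\,dt\ll(2P_j)^qq!\,P_j^{-q}\le(2q)^q.
\]
So $|Q^{(j)}|>w^{-2}$ on a set of measure $\ll(2qw^4)^q=T^{o(1)}$, and the union of these sets also has measure at most $T^{o(1)}$. Van der Corput's estimates \cite[Chapter~2]{Ivic} give $\cT_M(t)\ll T^{-c'}$ throughout $[T,2T]$, for some $c'=c'(m)>0$. Hence this union contributes $O(1/T)$ to $\|\cT_M\|_{2m}^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order} for $k=m$]
Write $P_N^m=\sum a_nn^{-it}$. The coefficients are supported on $n\asymp N^m$ and satisfy $0\le a_n\ll\Delta_m(n)$. Majorise the interval of integration by $|\rho((t-t_0)/T)|^2$, with $\rho$ as in Lemma~\ref{lem:sharp}. Using \cite[Theorem~3]{HNR} on the diagonal and \eqref{eq:delta} off it, we get
\[
 (\|P_N\|_{2m}^*)^{2m}\ll\sum_{|\log(n/n')|\le1/T}a_na_{n'}
 \ll N^m(\log2N)^{(m-1)^2}+\frac{N^{2m}}T(\log2N)^\varepsilon.
\]
By Lemma~\ref{lem:sharp},
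\[
 \|P_N^\sharp\|_{2m}\ll\sqrt N(\log2N)^\kappa+\mathbf 1_{N^m>T}\,NT^{-1/2m}\cL^\varepsilon.
\]
Take $M$ as in Lemma~\ref{lem:tail}. The second term is present for $O(\cL^{3/5})$ values of $N\le M$. Thus \eqref{eq:short} and \eqref{eq:long} give
\[
 \|S_x\|_{2m}/\sqrt x\ll(\log2L)^\kappa+\sqrt L\,T^{-1/2m}\cL^{m/5+\varepsilon}.
\]
Choose $\varepsilon<\eta-m/5$ and apply \eqref{eq:room}. The lower bound is again Theorem~\ref{thm:main}(i).
\end{proof}

\section{The asymptotic formula}\label{sec:asymp}

\subsection{The diagonal with a general weight}

For $\varphi\ge0$ on $\R$ put
\[
 \mathcal J(\varphi)=\int_{\R^{2m-1}}\prod_{j=1}^{2m}\varphi(w_j)\,dw_1\cdots dw_{2m-1},
\]
where $w_{2m}$ is determined by $w_1+\dots+w_m=w_{m+1}+\dots+w_{2m}$. This is unchanged when $\varphi(w)$ is replaced by $\varphi(-w)$, which is why long and short sums have the same constant. The next lemma uses the matrix structure underlying \cite{HNR,HL}.

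\begin{lemma}\label{lem:diag}
There is a constant $b_m$ such that, for every piecewise continuous $\varphi\ge0$ of compact support, as $Y\to\infty$,
\[
 \sum_{n_1\cdots n_m=n_{m+1}\cdots n_{2m}}\ \prod_{j=1}^{2m}\frac{\varphi(\log(n_j/Y))}{\sqrt{n_j}}
 =\bigl(b_m\mathcal J(\varphi)+o(1)\bigr)(\log Y)^{(m-1)^2}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that $\varphi$ is continuous. Call a tuple balanced if it satisfies the summation condition. Comparing Euler factors gives
\[
 \sum_{\mathbf n\text{ balanced}}\prod_jn_j^{-1/2-s_j}
 =\Big(\sum_{\mathbf d\text{ balanced}}\gamma(\mathbf d)\prod_jd_j^{-s_j}\Big)
 \prod_{j\le m<l}\zeta(1+s_j+s_l),
\]
with $\sum|\gamma(\mathbf d)|<\infty$, since the terms of size $1/p$ cancel. Our sum is therefore $\sum_{\mathbf d}\gamma(\mathbf d)\Sigma(\mathbf d)$, where
\[
 \Sigma(\mathbf d)=\sum_{(a_{jl})}\frac1{\prod a_{jl}}\prod_{\nu=1}^{2m}\varphi\bigl(\log(d_\nu\pi_\nu/Y)\bigr).
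\]
Here $(a_{jl})$ runs over $m\times m$ matrices of positive integers, and $\pi_1,\dots,\pi_{2m}$ are its row and column products.

Once the entries outside any chosen row and column are fixed, the logarithm of each remaining entry is confined to an interval of bounded length. Hence $\Sigma(\mathbf d)\ll(\log Y)^{(m-1)^2}$ uniformly in $\mathbf d$. For the same reason, matrices with an entry below $\log Y$ contribute $o((\log Y)^{(m-1)^2})$. By uniform continuity we may then, with an error of that size, replace the sum by an integral over $u_{jl}=\log a_{jl}\ge0$.

Fix $\mathbf d$. Take as coordinates the first $2m-1$ arguments of $\varphi$ and the upper left $(m-1)\times(m-1)$ block of $(u_{jl})$. This change of variables is unimodular. When the arguments of $\varphi$ are bounded, the block ranges over a polytope of volume $(\upsilon_m+o(1))(\log Y)^{(m-1)^2}$, where $\upsilon_m$ is the corresponding volume for doubly stochastic matrices. Thus $\Sigma(\mathbf d)/(\log Y)^{(m-1)^2}\to\upsilon_m\mathcal J(\varphi)$. Dominated convergence gives the lemma with $b_m=\upsilon_m\sum\gamma(\mathbf d)$.
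\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Fix $0<\varepsilon<1$. Theorem~\ref{thm:order}, with a slightly larger $c$, shows that for $L$ large in terms of $\varepsilon$,
\begin{equation}\label{eq:eps}
 \|S_{\varepsilon x}\|_{2m}\ll_{m,c}\sqrt{\varepsilon x}\,(\log L)^\kappa.
\end{equation}
If $x\le\sqrt T$, put $Y=L$ and $\varphi(w)=e^{-|w|/2}\mathbf 1_{\log\varepsilon<w\le0}$. If $x>\sqrt T$, put $Y=t/(2\pi x)\asymp L$ and $\varphi(w)=e^{-|w|/2}\mathbf 1_{0<w\le-\log\varepsilon}$. Let
\[
 F(t)=\sum_n\varphi(\log(n/Y))n^{-1/2-it}.
\]
Directly in the first case, and by \eqref{eq:fe} in the second,
\[
 |S_x(t)-S_{\varepsilon x}(t)|=(1+o(1))\sqrt x\,|F(t)|+O(\sqrt x).
\]

Expand $\|F\|_{2m}^{2m}$, writing $n=n_1\cdots n_m$ and $n'=n_{m+1}\cdots n_{2m}$. Both products are $\asymp_\varepsilon L^m$, and a given $n$ arises in $O_\varepsilon(\Delta_m(n))$ ways. The weight $\prod_j\varphi(\log(n_j/Y))$ is bounded and has bounded variation in $t$. A tuple with $n\ne n'$ therefore contributes
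\[
 \ll_\varepsilon\frac{L^{-m}}{T|\log(n/n')|}\ll_\varepsilon\frac1{T|n-n'|}.
\]
By \eqref{eq:delta}, these terms total $\ll_\varepsilon L^mT^{-1}(\log L)^2\ll(\log L)^3$. This is negligible, because $(m-1)^2\ge4$. Applying Lemma~\ref{lem:diag} to the diagonal for each $t$ gives
\[
 \|F\|_{2m}^{2m}=\bigl(b_m\mathcal J(\varphi)+o(1)\bigr)(\log L)^{(m-1)^2}.
\]

The value $\mathcal J(\varphi)$ is the same in both cases, and it has a finite limit as $\varepsilon\to0$. By \eqref{eq:eps} and the triangle inequality, $M_m(x,T)/(x^m(\log L)^{(m-1)^2})$ tends to a single limit throughout the stated range. In the subrange $x^m=o(T)$, \eqref{eq:mv} and \cite[Theorem~3]{HNR} identify this limit as $C_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twist}]
For $x\le\sqrt T$, the bound \eqref{eq:base} follows from \eqref{eq:mv}, and neither \eqref{eq:fe} nor $\cT_M$ is used. All remaining estimates hold uniformly on every interval $[t_0+T,t_0+2T]$. By Kronecker's theorem we can choose $t_0$ so that $p^{-it_0}$ is arbitrarily close to $\psi(p)$ for all $p\le x$. The corollary follows by continuity.
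\end{proof}

\end{document}
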